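\documentclass[12pt]{article}
\usepackage{a4}
\usepackage{amsfonts,amssymb,amsmath}
\usepackage{cite}

\newtheorem{theorem}{Theorem}
\newtheorem{lemma}[theorem]{Lemma}
\newenvironment{proof}[1][Proof]{\textbf{#1.} }{\ \rule{0.5em}{0.5em}}

\begin{document}
\title{Every alternative star product is associative}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
Vassilevich and Oliveira proved that an alternative star product is associative if its bivector is non-zero on a dense set, or if its coefficients are local polynomials in the bivector. We give a short elementary proof which needs neither assumption. It combines the locality of the star product with two identities of alternative algebras, both derived here from the definition.
\end{abstract}

\section{Introduction}\label{sec:intro}
In deformation quantization \cite{BFFLS} the point-wise product of functions is replaced by a formal series, the star product, whose first order term is a prescribed bracket. The brackets describing magnetic charges \cite{Jackiw} and non-geometric string backgrounds \cite{BP,Lust} violate the Jacobi identity and have no associative quantization. It was therefore proposed to ask only for alternativity, that is, for a totally anti-symmetric associator.

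This proposal met a series of obstructions. Kupriyanov \cite{Kup16} found that it imposes the Malcev identity on the bracket. Bojowald, Brahma, B\"uy\"uk\c{c}am and Strobl \cite{BBBS} ruled it out for monopole star products; see \cite{Kup18} for a review. The strongest result known to us is due to Vassilevich and Oliveira \cite[Theorem 5]{VO}. It says that an alternative star product is associative in each of two cases:
\begin{itemize}
\item[(a)] the bivector $P$ defining the bracket is non-zero on a dense subset of $\mathbb{R}^n$;
\item[(b)] the bidifferential operators in the product have symbols which are local polynomials in $P$ and its derivatives.
\end{itemize}
Their proof first derives the Jacobi identity from the Malcev identity, by means of a result of Shestakov \cite{Sh2000}. It then passes to Weinstein's splitting coordinates \cite{We1983} and approximates an arbitrary element, order by order, by constants and squared commutators. The associators of these squares vanish because of an identity quoted from \cite{ZSSS} and the absence of nilpotents. Conditions (a) and (b) serve to deal with the zeros of $P$.

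The proof below uses none of these steps, and it makes no reference to $P$. In an alternative algebra the associator of three elements anticommutes with their three pairwise commutators. Since a star product is commutative at leading order, these commutators must vanish wherever the leading term of the associator does not. But the associator is a sum of double commutators, so it has to vanish there as well.

The identities involved are classical, see Bruck and Kleinfeld \cite{BK} and the monograph \cite{ZSSS}. The closest earlier argument is the proof of \cite[Lemma 1]{VO}. It starts from Shestakov's relation, by which the product of the bracket and its Jacobiator is zero. That relation is the semiclassical limit of our Eq.~(\ref{anti}). Our contribution is to work with the exact identity, for which a single comparison of leading coefficients settles all orders at once.

\section{Main definitions}\label{sec:def}
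We keep the setting of \cite{VO}. Elements of $C^\infty(\mathbb{R}^n)[[\lambda]]$ are written as $f=\sum_{i\ge 0}\lambda^i f_{(i)}$, and $f$ is said to vanish on a set if all its coefficients do. A star product is given by
\begin{equation}
(f\star g)_{(p)}=\sum_{r+i+j=p} C_r\bigl(f_{(i)},g_{(j)}\bigr), \label{star}
\end{equation}
where $C_0(\phi,\psi)=\phi\cdot\psi$ is the point-wise product and the remaining $C_r$ are bidifferential operators. In particular, they are \emph{local}: $C_r(\phi,\psi)$ vanishes on every open set on which $\phi$ or $\psi$ vanishes. By (\ref{star}), the product $\star$ has the same property.

One speaks of a deformation quantization algebra (DQA) if, in addition, the function $1$ is a unit and $C_1(\phi,\psi)=\{\phi,\psi\}=P(\mathrm{d}\phi,\mathrm{d}\psi)$ for a smooth bivector $P$. The Jacobi identity is not assumed.

The commutator, the anticommutator and the associator are
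\begin{gather*}
[f,g]=f\star g-g\star f,\qquad f\circ g=f\star g+g\star f,\\
A(f,g,h)=f\star(g\star h)-(f\star g)\star h .
\end{gather*}
The algebra is \emph{alternative} if $A$ is totally anti-symmetric. In this case $A$ is invariant under cyclic permutations and is zero whenever two of its arguments coincide.

\section{Commutators and associators}\label{sec:id}
This section is purely algebraic. To lighten the formulas we write $fg$ for $f\star g$ and $f^2$ for $f\star f$.

\begin{lemma}\label{L1}
In an alternative algebra,
\begin{gather}
6A(f,g,h)=[f,[g,h]]+[g,[h,f]]+[h,[f,g]], \label{jac}\\
[f,g]\circ A(f,g,h)=0. \label{anti}
\end{gather}
\end{lemma}
\begin{proof}
When expanded, the right hand side of (\ref{jac}) is the signed sum of the associators of the six permutations of $f,g,h$. Each of them contributes $A(f,g,h)$.

To obtain (\ref{anti}) we use the Teichm\"uller identity
\begin{equation*}
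wA(x,y,z)+A(w,x,y)z=A(wx,y,z)-A(w,xy,z)+A(w,x,yz),
\end{equation*}
which holds in any algebra, as one sees by expanding both sides. The choices $(w,x,y,z)=(h,f,f,g)$ and $(f,g,h,f)$ give, respectively, the first and the second equality in
\begin{equation}
A(f^2,g,h)=A(fg,h,f)+A(f,g,hf)=f\circ A(f,g,h). \label{two}
\end{equation}
We draw two consequences. First, the linearization $f\to f+d$ of the outer terms yields the Leibniz rule
\begin{equation}
A(f\circ d,g,h)=f\circ A(d,g,h)+d\circ A(f,g,h). \label{leib}
\end{equation}
By anti-symmetry, such a rule holds in each argument of $A$. Second, for $h=g$ the outer terms of (\ref{two}) are zero and the middle one is $-A(f,g,[f,g])$. Hence $A(f,g,[f,g])=0$, and the linearization $g\to g+h$ gives
\begin{equation}
A(f,g,[f,h])+A(f,h,[f,g])=0. \label{lin}
\end{equation}

Now replace $g$ by $g^2=\tfrac12\, g\circ g$ in (\ref{lin}). We have $[f,g^2]=g\circ[f,g]$, since a product of $f,g,g$ in any order does not depend on the bracketing. The Leibniz rule then gives
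\begin{equation*}
g\circ\bigl(A(f,g,[f,h])+A(f,h,[f,g])\bigr)+[f,g]\circ A(f,h,g)=0.
\end{equation*}
The first term is zero by (\ref{lin}), and what remains is (\ref{anti}).
\end{proof}

\section{Alternative and right alternative algebras}\label{sec:alt}
We return to formal series. The next statement holds for any star product, alternative or not.

\begin{lemma}\label{L2}
Let $a_{(m)}$ be the lowest non-zero coefficient of a series $a\neq0$, and let $U=\{x:\ a_{(m)}(x)\neq0\}$. If $u\circ a=0$, then $u$ vanishes on $U$.
\end{lemma}
\begin{proof}
Suppose that $u_{(i)}$ vanishes on the open set $U$ for all $i<k$, which is an empty condition for $k=0$. By (\ref{star}),
\begin{equation*}
0=(u\circ a)_{(k+m)}=\sum_{r+i+j=k+m}\Bigl(C_r\bigl(u_{(i)},a_{(j)}\bigr)+C_r\bigl(a_{(j)},u_{(i)}\bigr)\Bigr).
\end{equation*}
The terms with $j<m$ are zero, and those with $i<k$ vanish on $U$ by locality. This leaves $2u_{(k)}\cdot a_{(m)}=0$ on $U$. Thus $u_{(k)}$ vanishes on $U$, and the claim follows by induction.
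\end{proof}

The two lemmas together give the main result.

\begin{theorem}\label{T3}
Every alternative DQA is associative.
\end{theorem}
\begin{proof}
Assume that $a=A(f,g,h)\neq0$ for some $f,g,h$, and take the non-empty open set $U$ of Lemma \ref{L2}. As $a$ is unchanged by cyclic permutations of $f,g,h$, Eq.~(\ref{anti}) shows that it anticommutes with $[f,g]$, $[g,h]$ and $[h,f]$. By Lemma \ref{L2}, these three commutators vanish on $U$. By (\ref{jac}) and locality, so does $a$. This contradicts the definition of $U$.
\end{proof}

Theorem \ref{T3} contains both cases (a) and (b) of \cite[Theorem 5]{VO}. It also applies when $P$ is zero on an open set on which the higher operators $C_r$ are not.

The Jacobi identity for the bracket, which was the first step in \cite{VO}, is now a consequence. Indeed, for smooth functions $[f,g]=2\lambda\{f,g\}+\mathcal{O}(\lambda^2)$, so the order $\lambda^2$ of (\ref{jac}) with $A=0$ reads
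\begin{equation*}
\{f,\{g,h\}\}+\{g,\{h,f\}\}+\{h,\{f,g\}\}=0 .
\end{equation*}

One may also consider \emph{right alternative} algebras, defined by $A(f,g,g)=0$ and $((f\star g)\star h)\star g=f\star((g\star h)\star g)$. They reduce to the alternative case exactly as in \cite{VO}. By a theorem of Kleinfeld \cite{Kl,ZSSS}, a right alternative algebra over $\mathbb{R}$ or $\mathbb{C}$ without non-zero nilpotent elements is alternative. A DQA has no such elements, because the leading coefficient of a star power of $f$ is the point-wise power of the leading coefficient of $f$. Thus every right alternative DQA is associative as well. Kleinfeld's theorem is needed only for this remark.

\section{Conclusions}
We have shown that alternativity and associativity are the same condition on a star product. Besides alternativity, the proof used only that $C_0$ is the point-wise product and that the $C_r$ are bilinear and local. It therefore holds unchanged on any smooth manifold, for real or complex functions, with an arbitrary bidifferential $C_1$, and without a unit. The hypothesis cannot be weakened to flexibility, $A(f,g,f)=0$, since non-associative flexible star products exist \cite[Section 5]{VO}.

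\end{document}
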